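\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{{\mathbb F}_{2^n}}
\newcommand{\Ft}{{\mathbb F}_{2}}
\newcommand{\Fe}{{\mathbb F}_{8}}
\newcommand{\Zn}{{\mathbb Z}/n{\mathbb Z}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{On the switching classes of the Gold APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
We determine all APN functions that can be reached from a Gold function on $\F$ by repeated switching, for every sufficiently large $n$ and with no restriction on the Boolean functions that are added. The cube function leads exactly to three families of Budaghyan, Carlet and Leander, and every other Gold function is isolated. In particular, the Edel--Pott method cannot produce a non-quadratic APN function from a Gold function in large dimension.
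}
\end{quote}

\section{Introduction}

\subsection{Background}

A function $F:\F\to\F$ is almost perfect nonlinear (APN) if its values have nonzero sum on every two-dimensional affine $\Ft$-subspace of $\F$. The oldest examples are the Gold functions $x^{2^k+1}$ with $\gcd(k,n)=1$ \cite{Gold,Nyberg}. They are quadratic, that is, of algebraic degree two. A long-standing problem is to find infinitely many APN functions that are CCZ-equivalent neither to a quadratic function nor to a power function.

A single such function is known, in dimension six \cite{BL08,EP}. Edel and Pott \cite{EP} obtained it from a quadratic function by \emph{switching}: one replaces $F$ by $F+uf$, where $u\in\F^*$ and $f:\F\to\Ft$ is a Boolean function, and asks that the result be APN again. The same operation underlies the function $x^3+\Tr(x^9)$ of Budaghyan, Carlet and Leander \cite{BCL1}, which is APN in every dimension and which they extended to three families in \cite{BCL2}. Functions of the form $L_1(x^3)+L_2(x^9)$ were studied further by Villa \cite{Villa}, and switching continues to supply quadratic families \cite{SQL}.

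It is therefore natural to ask what switching can produce in large dimension, and above all whether it can again leave the class of quadratic functions. So far this has been examined by computer. Edel and Pott \cite{EP} computed switching classes in small dimensions, Beierle and Leander \cite{BL22} switched many quadratic functions in dimensions seven and eight, and Bellini \cite{Bellini} recently computed switching closures in dimensions eight to ten, where he found no non-quadratic neighbour. To our knowledge, the switching class has not been determined for any infinite family of APN functions.

In this paper we determine it for all the Gold functions.

\subsection{Statement of the main result}

Let $\Tr$ be the absolute trace of $\F$ and, if $3\mid n$, let $\Tr^n_3$ be the trace onto $\Fe$. Two functions $F,F'$ are EA-equivalent if $F'=A_1\circ F\circ A_2+A_3$, where the $A_i$ are affine and $A_1,A_2$ are bijective. The \emph{switching class} of an APN function $F$ is the smallest set of APN functions that contains $F$, is closed under EA-equivalence, and contains with each member $F'$ every APN function of the form $F'+uf$. For $v\in\F^*$, the three families of \cite{BCL1,BCL2} are
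\begin{align*}
H_v(x)&=x^3+v\,\Tr\left(x^9/v^3\right),\\
H'_v(x)&=x^3+v\,\Tr^n_3\left(x^9/v^3+x^{18}/v^6\right)&&(3\mid n),\\
H''_v(x)&=x^3+v\,\Tr^n_3\left(x^{18}/v^6+x^{36}/v^{12}\right)&&(3\mid n).
\end{align*}

\begin{thm}\label{main}
Let $n$ be sufficiently large ($n\ge10^7$ suffices), and let $1\le k<n/2$ with $\gcd(k,n)=1$. Let $u\in\F^*$ and let $f:\F\to\Ft$ be arbitrary.
\begin{enumerate}
\item[(1)] If $k>1$, then $x^{2^k+1}+uf(x)$ is APN if and only if $f(x)+\Tr(cx^{2^k+1})$ is affine for some $c\in\F$ with $\Tr(cu)=0$. The switching class of $x^{2^k+1}$ is its EA-class.
\item[(2)] The function $x^3+uf(x)$ is APN if and only if $f(x)+\Tr(cx^3)+\varepsilon\Tr(x^9/u^3)$ is affine for some $\varepsilon\in\Ft$ and some $c\in\F$ with $\Tr(cu)=0$.
\item[(3)] The switching class of $x^3$ consists exactly of the functions EA-equivalent to $x^3$, to some $H_v$ or, when $3\mid n$, to some $H'_v$ or $H''_v$.
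\end{enumerate}
In particular, every function in the switching class of a Gold function is quadratic.
\end{thm}

\begin{remark}
Neither the degree of $f$ nor the number of successive switchings is bounded, and the threshold for $n$ does not depend on $k$. We have not tried to optimize this threshold, and the theorem says nothing about the dimensions accessible to computation.
\end{remark}

\begin{remark}
We do not decide whether some other quadratic APN function in large dimension has a non-quadratic neighbour, and we allow only EA-equivalence, not CCZ-equivalence, between two switchings. One step of the proof, however, applies to every quadratic APN function with $n\ge3$: a non-quadratic neighbour in direction $u$ can exist only if there are two independent nontrivial quadratic switchings in that direction (Lemma \ref{reduce}).
\end{remark}

Section \ref{sec:pre} recalls the switching criterion, reduces the problem to alternating forms and gives two tools. In Section \ref{sec:id} the condition on an alternating form becomes a polynomial identity in one variable. We solve this identity in Section \ref{sec:solve}. Its degree is in general too large for the Weil bound, so we first compare binary digits of exponents. Section \ref{sec:proof} proves the three parts of Theorem \ref{main}.

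\section{Preliminaries}\label{sec:pre}

Write $D_af(x)=f(x+a)+f(x)$. For a quadratic function $F$, the polar map $B_F(a,b)=D_aD_bF$ is alternating and $\Ft$-bilinear, and $F$ is APN if and only if $B_F(a,b)\ne0$ for all independent $a,b$. In that case the image of $B_F(a,\cdot)$ is a hyperplane for each $a\neq0$. We write it as $\{y:\Tr(\pi(a)y)=0\}$ with $\pi(a)\ne0$. The map $\pi$ is the ortho-derivative of $F$ \cite{CCP}.

\begin{lem}[\cite{BCL1,EP}]\label{crit}
Let $F$ be a quadratic APN function and $u\ne0$. Then $F+uf$ is APN if and only if $D_aD_bf$ vanishes identically whenever $B_F(a,b)=u$.
\end{lem}

\begin{proof}
For independent $a,b$, the sum of $F+uf$ over $x+\{0,a,b,a+b\}$ is $B_F(a,b)+uD_aD_bf(x)$, and $B_F(a,b)\neq0$.
\end{proof}

Let $S(F,u)$ be the space of alternating forms $\omega:\F\times\F\to\Ft$ that vanish on all pairs $(a,b)$ with $B_F(a,b)=u$. By Lemma \ref{crit}, if $f$ has degree at most two, then $F+uf$ is APN exactly when the polar form of $f$ lies in $S(F,u)$. This space contains
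\[
S_0(F,u)=\{\Tr(cB_F):\Tr(cu)=0\}.
\]
If $\Tr(cu)=0$, then $A(y)=y+u\Tr(cy)$ is a linear bijection fixing $u$, and
\begin{equation}\label{trivial}
F+u\left(f+\Tr(cF)\right)=A\circ(F+uf).
\end{equation}
So the EA-class of $F+uf$ depends only on the polar form of $f$ modulo $S_0(F,u)$.

\begin{lem}\label{reduce}
Let $n\ge3$, let $F$ be a quadratic APN function and let $u\ne0$. Suppose that $\dim S(F,u)/S_0(F,u)\le1$. If $F+uf$ is APN, then $f$ has degree at most two.
\end{lem}

\begin{proof}
The condition in Lemma \ref{crit} passes from $f$ to its derivatives. If the claim fails, we may therefore assume that $f$ has degree exactly three. Then $T(x,y,z)=D_xD_yD_zf$ is a nonzero alternating trilinear form, and $T_x=T(x,\cdot,\cdot)$ lies in $S(F,u)$ for every $x$. The subspace $X=\{x:T_x\in S_0(F,u)\}$ has codimension at most one. Choose a linear map $c:X\to\F$ such that $T_x=\Tr(c(x)B_F)$ and $\Tr(c(x)u)=0$.

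Suppose that $c(y)=0$ for some $y\ne0$. For $x\in X$ we get $\Tr(c(x)B_F(y,\cdot))=T(x,y,\cdot)=0$, so $c(x)\in\{0,\pi(y)\}$. Hence $\ker c$ has codimension at most two in $\F$. Since $T$ is alternating and $T_x=0$ for $x\in\ker c$, this forces $T=0$, a contradiction.

Thus $c$ is injective. Let $a\in X\setminus\{0\}$. From $T(a,a,\cdot)=0$ we get $c(a)=\pi(a)$. Then $\Tr(\pi(a)u)=0$, so $B_F(a,b)=u$ for some $b$. It follows that $T(a,b,\cdot)=0$, whence $\pi(a)=\pi(b)=\pi(a+b)=c(a)$. So $\pi$ takes at least $2^{n-1}-1$ values at least three times each. This is impossible, as $3(2^{n-1}-1)>2^n-1$.
\end{proof}

\begin{lem}[Weil bound, see \cite{MM}]\label{weil}
Let $R\in\F[x,x^{-1}]$ be nonconstant, with all nonzero exponents odd and of absolute value at most $E$. Then
\[
\Bigl|\sum_{a\in\F^*}(-1)^{\Tr(R(a))}\Bigr|\le2E\cdot2^{n/2}.
\]
\end{lem}

The last tool is the familiar fact that carries in a short binary sum cannot travel far. Consider a relation
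\begin{equation}\label{relation}
\sum_{\nu=1}^{M}\pm2^{p_\nu}\equiv0\pmod{2^n-1},\qquad p_\nu\in\Zn,\quad M\le20.
\end{equation}
We call $p_\nu$ the position of the $\nu$-th term. Join two terms if their positions have cyclic distance at most $4$, and call the connected components \emph{clusters}. Positions in one cluster are at distance less than $80$.

\begin{lem}\label{cluster}
Let $n>100$. If the positions of a cluster of \eqref{relation} are lifted to an interval of integers of length less than $80$, then the terms of that cluster have sum zero in $\mathbb Q$.
\end{lem}

\begin{proof}
Some gap between cyclically consecutive positions is at least $6$. After multiplication by a power of $2$, all positions lie in $[0,n-6]$. The sum then has absolute value less than $2^n-1$, so it is zero. Let $p$ be the largest position in the lowest cluster. The sum of this cluster has absolute value at most $20\cdot2^p$, and it is divisible by $2^{p+5}$ because all the other terms are. So it is zero. Remove this cluster and repeat.
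\end{proof}

\section{Some identities}\label{sec:id}

From now on $n\ge10^7$ and $D=5000$. In this section and the next, $k$ is any unit of $\Zn$ and $u\in\F^*$ is fixed. Put
\[
\sigma=2^k,\qquad\lambda=\sigma+1,\qquad B_d(a,b)=ab^{\sigma^d}+a^{\sigma^d}b .
\]
Exponents are read modulo $2^n-1$. Every function $\F^*\to\F$ is a unique linear combination of the monomials $a^e$.

\subsection{For arbitrary $k$}

The polar map of $x^\lambda$ is $B_1$, and $B_1(a,ta)=a^\lambda(t+t^\sigma)$. For $a\neq0$ set $z=ua^{-\lambda}$. The equation $B_1(a,ta)=u$ reads $t+t^\sigma=z$. It is solvable if and only if
\[
Z(a):=\Tr(z)=\sum_{l\in\Zn}u^{2^l}a^{-2^l\lambda}
\]
is zero. The $n$ exponents $2^l\lambda=2^l+2^{l+k}$ are distinct and nonzero.

An alternating form $\omega$ has a unique expression
\[
\omega(a,b)=\sum_{\{p,q\}}c_{pq}\left(a^{2^p}b^{2^q}+a^{2^q}b^{2^p}\right),\qquad c_{p+1,q+1}=c_{pq}^2,
\]
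where the sum is over the two-element subsets of $\Zn$. Label each pair so that $q=p+dk$ with $1\le d\le n/2$, making either choice if $d=n/2$. We call $d$ the \emph{length} of the pair and put $I_{pq}=\{p,p+k,\dots,p+(d-1)k\}$. If $t+t^\sigma=z$, then $t^{2^p}+t^{2^q}=\sum_{l\in I_{pq}}z^{2^l}$. Hence $B_1(a,b)=u$ implies
\begin{equation}\label{g}
\omega(a,b)=g(a):=\sum_{\{p,q\}}\ \sum_{l\in I_{pq}}c_{pq}u^{2^l}a^{2^p+2^q-2^l\lambda}.
\end{equation}
Consequently $\omega\in S(x^\lambda,u)$ if and only if
\begin{equation}\label{eqA}
g\cdot(1+Z)=0\quad\text{on }\F^*.
\end{equation}
If $c_{pq}=0$ for all pairs of length greater than $D$, then, with $c_d=c_{0,dk}$,
\begin{equation}\label{short}
\omega=\sum_{d=1}^D\Tr(c_dB_d),\qquad
g(a)=\sum_{d=1}^D\sum_{l=0}^{d-1}\Tr\left(c_du^{\sigma^l}a^{e_{d,l}(\sigma)}\right),
\end{equation}
where $e_{d,l}(X)=1+X^d-X^l-X^{l+1}$.

\subsection{For $k=1$}

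Here $B_3$ is the polar map of $x^9$. If $B_1(a,b)=u$, then $B_3(a,b)=ua^6+u^2a^3+u^4a^{-3}$, and so
\begin{equation}\label{Phi}
\Tr(cB_3(a,b))=\Phi_c(a):=\Tr\left(\gamma(c)a^3+cu^4a^{-3}\right),\qquad\gamma(c)=\sqrt{cu}+cu^2 .
\end{equation}
The map $\gamma$ is additive with kernel $\{0,u^{-3}\}$, and $\Phi_{u^{-3}}=Z$. For an $\Ft$-subspace $C$ of $\F$ we write $\widetilde C=C+\Ft u^{-3}$.

\begin{lem}\label{exist}
Let $k=1$, $\dim C\le3$, and let $\chi:C\to\Ft$ be linear. There is no pair $(a,b)$ with
\[
B_1(a,b)=u,\qquad\Tr(cB_3(a,b))=\chi(c)\quad\text{for all }c\in C
\]
if and only if $u^{-3}\in C$ and $\chi(u^{-3})=1$.
\end{lem}

\begin{proof}
If $B_1(a,b)=u$, then $\Tr(u^{-3}B_3(a,b))=Z(a)=0$. This gives one direction. If the stated condition fails, extend $\chi$ linearly to $\widetilde C$ with $\chi(u^{-3})=0$. We need an element $a\ne0$ with $\Phi_c(a)=\chi(c)$ for all $c\in\widetilde C$. By Lemma \ref{weil}, $|\widetilde C|$ times the number of such elements is
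\[
\sum_{c\in\widetilde C}\sum_{a\ne0}(-1)^{\Phi_c(a)+\chi(c)}\ge2^n-1-90\cdot2^{n/2}>0.\qedhere
\]
\end{proof}

Now let $\dim C\le2$, and suppose that
\begin{equation}\label{hyp}
\omega(a,b)=0\ \text{ whenever }B_1(a,b)=u\text{ and }\Tr(cB_3(a,b))=0\text{ for all }c\in C.
\end{equation}
Choose a basis $u^{-3},b_1,\dots,b_h$ of $\widetilde C$, so that $h\le2$. By \eqref{g} and \eqref{Phi},
\begin{equation}\label{eqB}
g\cdot(1+Z)\prod_{i=1}^h(1+\Phi_{b_i})=0\quad\text{on }\F^*.
\end{equation}

\section{Solving \eqref{eqA} and \eqref{eqB}}\label{sec:solve}

We first remove the long pairs.

\begin{lem}\label{long}
Suppose that \eqref{eqA} holds, or that $k=1$ and \eqref{eqB} holds. Then $c_{pq}=0$ for every pair of length greater than $D$.
\end{lem}

\begin{proof}
Call two positions \emph{close} if their difference is $ik+j$ with $|i|\le2$ and $|j|\le240$. A position is close to at most $2405$ positions. Let $\{p,q\}$ have length greater than $D$. Since $D<|I_{pq}|\le n/2$, we can choose $l_1\in I_{pq}$ and $l_2\notin I_{pq}$ that are not close to $p$, to $q$ or to each other.

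\smallskip
\emph{Equation \eqref{eqA}.} We compute the coefficient of $a^e$ in $g\cdot(1+Z)$, where $e=2^p+2^q-2^{l_1}\lambda-2^{l_2}\lambda$. A term of the expanded product contributes only if
\[
2^p+2^q+\sum_{i=1}^{r}\left(2^{s_i}+2^{s_i+k}\right)\equiv2^{p'}+2^{q'}+\sum_{i=1}^2\left(2^{l_i}+2^{l_i+k}\right),
\]
where $\{p',q'\}$ is the pair used from $g$, $r\in\{1,2\}$, and the $s_i$ are the indices used from $g$ and $Z$. By Lemma \ref{cluster}, each cluster contains terms from both sides. The cluster of $l_i$ contains neither $p$ nor $q$, so some $s_j$ is within distance $80$ of $l_i$ or of $l_i-k$. One $s_j$ cannot serve both $l_1$ and $l_2$. Thus $r=2$, and after reordering $s_i$ serves $l_i$.

By the choice of $l_1,l_2$, no cluster meets two of the three groups
\[
\{p,q\},\qquad\{l_1,l_1+k,s_1,s_1+k\},\qquad\{l_2,l_2+k,s_2,s_2+k\}.
\]
Summing over the clusters that meet the first group shows that $2^p+2^q$ is congruent to a subsum of $2^{p'}+2^{q'}$. Hence both terms occur in this subsum and $\{p',q'\}=\{p,q\}$. The other groups now give $2^{s_i}\lambda\equiv2^{l_i}\lambda$, that is, $s_i=l_i$. Since $l_2\notin I_{pq}$, the index $l_1$ comes from $g$ and $l_2$ from $Z$. The coefficient is therefore $c_{pq}u^{2^{l_1}+2^{l_2}}$, and $c_{pq}=0$.

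\smallskip
\emph{Equation \eqref{eqB}.} We may assume $h\in\{1,2\}$. The elements $\gamma_i=\gamma(b_i)$ are independent over $\Ft$. Choose $l_3,\dots,l_{h+2}$, each not close to $p$, $q$ or any earlier $l_i$, so that
\[
\Gamma=\gamma_1^{2^{l_3}}\quad(h=1),\qquad
\Gamma=\gamma_1^{2^{l_3}}\gamma_2^{2^{l_4}}+\gamma_1^{2^{l_4}}\gamma_2^{2^{l_3}}\quad(h=2)
\]
is nonzero. For $h=2$ this excludes at most $n/2$ further values of $l_4$, because $\gamma_1/\gamma_2\notin\Ft$. Put
\[
e=2^p+2^q-3\cdot2^{l_1}-3\cdot2^{l_2}+\sum_{i=3}^{h+2}3\cdot2^{l_i}.
\]
A term of the expansion of \eqref{eqB} contributes to $a^e$ only if
\[
e\equiv2^{p'}+2^{q'}+\sum_{i=1}^r\pm3\cdot2^{s_i},\qquad r\le h+2.
\]
Writing $3\cdot2^s=2^s+2^{s+1}$, we obtain a relation with at most $20$ terms. The positions $p,q,l_1,\dots,l_{h+2}$ lie in different clusters. Reducing the cluster sums modulo $3$ shows that the clusters of $p$ and $q$ each contain one of $p',q'$. So the cluster of each $l_i$ contains some $s_j$, and then exactly one, as $r\le h+2$. It follows that the two sides agree term by term.

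The $h$ positive multiples of $3$ must come from the $h$ factors $\Phi_{b_i}$. As before, $l_1$ then comes from $g$ and $l_2$ from $Z$. The coefficient of $a^e$ is $c_{pq}u^{2^{l_1}+2^{l_2}}\Gamma$, and again $c_{pq}=0$.
\end{proof}

In both cases we may now use \eqref{short}.

\subsection{Case 1: $k\ne\pm1$}

\begin{lem}\label{generic}
If $k\ne\pm1$ in $\Zn$, then $S(x^\lambda,u)=S_0(x^\lambda,u)$.
\end{lem}

\begin{proof}
Consider the integer vectors $(i,j)$ with
\begin{equation}\label{small}
ik+j\equiv0\pmod n,\qquad|i|\le3D,\quad|j|\le160 .
\end{equation}
The determinant of two such vectors is divisible by $n$ and has absolute value at most $960D<n$, so they are proportional. A nonzero one has $ij\ne0$. Hence there is a rational number $\rho\ne0$ such that \eqref{small} implies $i\rho+j=0$. Replacing $k$ by $-k$ changes the Gold function only by a linear substitution, so we may assume $\rho>0$. Let $\theta$ be the real number $2^\rho>1$.

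Let $\omega\in S(x^\lambda,u)$ be nonzero, and let $d$ be the largest index with $c_d\neq0$ in \eqref{short}. Suppose $d\ge2$, and put
\[
e=e_{d,d-1}(\sigma)=1-\sigma^{d-1}.
\]
We have $-e\equiv2^m-1$ with $0<m<n$, so the binary digits of $-e$ form one cyclic run of ones. Therefore
\begin{equation}\label{run}
e\not\equiv0,\qquad2^te\equiv e\ \text{ only if }t=0\text{ in }\Zn,\qquad e\not\equiv-2^s\lambda\ \text{ for all }s.
\end{equation}
The last assertion uses $k\neq\pm1$. Let $g_e$ be the coefficient of $a^e$ in $g$.

\smallskip
\emph{We claim that $g_e\ne0$.} Suppose $e\equiv2^te_{d',l'}(\sigma)$ with $0\le l'<d'\le d$. Since $e\not\equiv0$, some cluster of this relation meets both sides. So $t=i_0k+j_0$ with $|i_0|\le D$ and $|j_0|\le80$. Each position in the relation is thereby written as $ik+j$ with $-D\le i\le2D$ and $j\in\{0,j_0\}$. If two positions $ik+j$ and $i'k+j'$ of one cluster differ by the integer $\delta$, where $|\delta|<80$, then $(i-i',j-j'-\delta)$ satisfies \eqref{small}. Hence $i\rho+j$ and $i'\rho+j'$ also differ by $\delta$. Applying Lemma \ref{cluster} to each cluster, we obtain the equality of real numbers
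\[
1-\theta^{d-1}=2^\tau e_{d',l'}(\theta),\qquad\tau=i_0\rho+j_0 .
\]
The left side is negative and $e_{d',0}(\theta)\ge0$, so $l'\ge1$. Extend the $2$-adic valuation to the algebraic numbers. As $\theta$ has valuation $\rho>0$, both $1-\theta^{d-1}$ and $e_{d',l'}(\theta)$ have valuation zero. Thus $\tau=0$. Now
\[
1-\theta^{d-1}=1-\theta^{l'}+\left(\theta^{d'}-\theta^{l'+1}\right)\ge1-\theta^{l'}
\]
forces $l'=d-1$ and $d'=d$, and then $t=0$ by \eqref{run}. So $g_e=c_du^{\sigma^{d-1}}\ne0$.

\smallskip
\emph{We claim that $g_e=0$.} Since $481(4D+5)<n$, there is a position $l$ that is not of the form $ik+j$ with $|i|\le2D+2$ and $|j|\le240$. Consider the coefficient of $a^{e-2^l\lambda}$ in $g\cdot(1+Z)$. Each contribution comes from a relation
\[
e-2^l\lambda\equiv2^te_{d',l'}(\sigma)-2^s\lambda,
\]
in which the last summand may be absent. Regard each of these summands as a block of terms, and link two blocks if some cluster meets both. By Lemma \ref{cluster}, the relation holds separately on each connected set of blocks that is maximal. By the choice of $l$, the blocks $e$ and $2^l\lambda$ are not connected. Neither is isolated, since neither is zero. So there are four blocks, forming two pairs. The pairing $e\equiv-2^s\lambda$ is excluded by \eqref{run}, which leaves $e\equiv2^te_{d',l'}(\sigma)$ and $s=l$. The coefficient is thus $g_eu^{2^l}$, and it vanishes by \eqref{eqA}.

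\smallskip
This contradiction shows that $\omega=\Tr(c_1B_1)$. Then $g$ is the constant $\Tr(c_1u)$. As $1+Z$ is not the zero function, $\Tr(c_1u)=0$.
\end{proof}

\subsection{Case 2: $k=1$}

\begin{lem}\label{cube}
Let $k=1$ and $\dim C\le2$. If an alternating form $\omega$ satisfies \eqref{hyp}, then
\[
\omega=\Tr(c_1B_1+c_3B_3)\quad\text{with}\quad\Tr(c_1u)=0,\quad c_3\in\widetilde C.
\]
\end{lem}

\begin{proof}
By Lemma \ref{long}, $g$ is the Boolean function in \eqref{short}. It vanishes wherever all $\Phi_c$ with $c\in\widetilde C$ vanish. Hence
\[
\sum_{c\in\widetilde C}\sum_{a\ne0}(-1)^{g(a)+\Phi_c(a)}=\sum_{c\in\widetilde C}\sum_{a\ne0}(-1)^{\Phi_c(a)}\ge2^{n-1},
\]
and for some $c\in\widetilde C$ the inner sum on the left is at least $2^{n-4}$.

The term $d=1$ of $g$ is the constant $\Tr(c_1u)$. For $d\ge2$, the exponent $e_{d,0}(2)=2^d-2$ may be replaced under the trace by $2^{d-1}-1$, on taking the square root of its coefficient. The exponents $e_{d,l}(2)=2^d+1-3\cdot2^l$ with $l\geq1$ are odd, and the only negative one is $e_{d,d-1}(2)=1-2^{d-1}$. Thus $g+\Phi_c=\Tr(R)$, where the nonzero exponents of $R$ are odd and of absolute value at most $2^D$, and the part of $R$ with negative exponents is
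\[
cu^4x^{-3}+\sum_{d=2}^Dc_du^{2^{d-1}}x^{1-2^{d-1}}.
\]
Since $2^{D+1}2^{n/2}<2^{n-4}$, Lemma \ref{weil} shows that $R$ is constant. So $c_3=c$, and $c_d=0$ for $d\notin\{1,3\}$. The character sum is positive, so $\Tr(c_1u)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

An EA-equivalence carries the APN switchings of one function to those of the other. It is therefore enough to switch one representative of each EA-class.

\subsection{Parts (1) and (2)}

For $1<k<n/2$, Lemma \ref{generic} gives $S(x^\lambda,u)=S_0(x^\lambda,u)$. For $k=1$, Lemma \ref{cube} with $C=0$ and the identity $\Phi_{u^{-3}}=Z$ give
\[
S(x^3,u)=S_0(x^3,u)+\Ft\cdot\Tr(u^{-3}B_3).
\]
In both cases Lemma \ref{reduce} applies. Hence $x^\lambda+uf$ is APN if and only if $f$ has degree at most two and its polar form lies in $S(x^\lambda,u)$. These are the stated conditions on $f$. The last assertion of Part (1) follows from \eqref{trivial}.

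\subsection{The functions $x^3+L(x^9)$ with $L$ of small rank}

Let $k=1$. For an $\Ft$-linear map $L:\F\to\F$ put
\[
F_L(x)=x^3+L(x^9),\qquad U={\rm Im}\,L,\qquad C=\{c:\Tr(cy)=0\text{ for all }y\in\ker L\}.
\]
The rule $\langle L(y),c\rangle=\Tr(cy)$ defines a perfect pairing $U\times C\to\Ft$, and $L$ is determined by $U$, $C$ and this pairing. We write $v\otimes c$ for the map $y\mapsto v\Tr(cy)$.

The function $F_L$ fails to be APN exactly when $B_1(a,b)=L(B_3(a,b))=w$ for some $a,b$ and some nonzero $w\in U$. By Lemma \ref{exist}, if $L$ has rank at most three, then $F_L$ is APN if and only if
\begin{equation}\label{apn}
w^{-3}\in C\quad\text{and}\quad\langle w,w^{-3}\rangle=1\qquad\text{for all }w\in U\setminus\{0\}.
\end{equation}
Let $\mathcal H$ be the set of APN functions $F_L$ with $L$ of rank at most two.

\begin{lem}\label{list}
The members of $\mathcal H$ are $x^3$, the $H_v$ and, if $3\mid n$, the $H'_v$ and $H''_v$. They all lie in the switching class of $x^3$. In rank two, $U\subset v\Fe$ for each nonzero $v\in U$, and $w\mapsto w^{-3}$ is a bijection from $U\setminus\{0\}$ to $C\setminus\{0\}$.
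\end{lem}

\begin{proof}
In rank one, \eqref{apn} says that $L=v\otimes v^{-3}$. So $F_L=H_v$, which is a switching of $x^3$.

Let $U=\{0,v,w,v+w\}$ and assume \eqref{apn}. If two of $v^{-3}$, $w^{-3}$, $(v+w)^{-3}$ were equal, then $U=v\mathbb F_4$ and all three would be equal. The linear form $\langle\cdot,v^{-3}\rangle$ would then be $1$ on $v$, $w$ and $v+w$, which is absurd. So they are the three nonzero elements of $C$, and $v^{-3}+w^{-3}=(v+w)^{-3}$. With $y=w/v$ this becomes $1+y+\dots+y^6=0$. Hence $3\mid n$ and $U\subset v\Fe$. The second condition in \eqref{apn} now reads
\[
\langle v,v^{-3}\rangle=\langle w,w^{-3}\rangle=\langle v,w^{-3}\rangle+\langle w,v^{-3}\rangle=1 .
\]
There are thus at most two maps $L$ for each $U$. Interchanging $v$ and $w$ if necessary, we have $\langle w,v^{-3}\rangle=0$. Then $L=v\otimes v^{-3}+w\otimes c$ for some $c$, so $F_L$ is a switching of $H_v$.

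Every such $U$ equals $v'T$ for some $v'\neq0$, where $T$ is the set of elements of trace zero in $\Fe$. The functions $H'_{v'}$ and $H''_{v'}$ are APN \cite{BCL2}, and they come from two different maps $L$ with image $v'T$. So they are the two possibilities.
\end{proof}

\begin{lem}\label{three}
Let $F_L\in\mathcal H$ with $L$ of rank two. If $u\notin U$ and $c\notin C$, then $F_{L+u\otimes c}$ is not APN.
\end{lem}

\begin{proof}
Otherwise \eqref{apn} holds for the three-dimensional spaces $U_1=U+\Ft u$ and $C_1=C+\Ft c$, with some pairing. This property is preserved by field automorphisms and by the scalings $(U_1,C_1)\mapsto(\mu U_1,\mu^{-3}C_1)$. We may thus assume $U\subset\Fe$, so that $C=\{w^4:w\in U\}\subset\Fe$.

If $u\in\Fe$, then $w\mapsto\langle w,w^4\rangle$ is a quadratic form on $\Fe$ with no nontrivial zero. This is impossible in three variables. So $u\notin\Fe$.

Let $\alpha\in\Fe$ satisfy $\alpha^3=\alpha+1$. If $x^8=x+1$, then $N=x^2+x$ is an element of $\Fe$ of trace one, and
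\begin{equation}\label{table}
x^{-3}+(x+1)^{-3}=\frac{1+N}{N^3},\qquad
\begin{array}{c|cccc}
N&1&\alpha^3&\alpha^5&\alpha^6\\ \hline
(1+N)/N^3&0&\alpha^6&\alpha^3&\alpha^5
\end{array}
\end{equation}

Case 1: $x^{-3}\notin C$ for all $x\in u+U$.

Then $x^{-3}\in c+C$, so $x^{-3}+x^{-24}=\kappa$, where $\kappa=c+c^8$. Put $\delta=u+u^8\ne0$. For $x=u+w$ with $w\in U$, the element $N=x\cdot x^8=u^9+\delta w+w^2$ satisfies
\[
\kappa N^3+\delta N+\delta^3=0 .
\]
This equation has at most three roots. So $w\mapsto\delta w+w^2$ is not injective on $U$, which means $\delta\in U$. After scaling by $\delta^{-1}\in\Fe$ we have $\delta=1$. Then $x^8=x+1$ on $u+U$, and $N$ takes two different values with the same $(1+N)/N^3$. This contradicts \eqref{table}.

Case 2: $x^{-3}\in C$ for some $x\in u+U$.

Then $x=\zeta w$, where $w\in U\setminus\{0\}$ and $\zeta^2+\zeta+1=0$. After scaling by $w^{-1}$ and applying an automorphism, we may assume
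\[
\zeta\in u+U,\qquad U=\{0,1,\alpha,\alpha^3\},\qquad C=\{0,1,\alpha^4,\alpha^5\}.
\]
The elements $y=\zeta+\alpha$ and $y^8=y+1$ lie in $u+U$, and $y^2+y=\alpha^5$. By \eqref{table}, $y^{-3}+y^{-24}=\alpha^3\notin C$. Both summands lie in $C_1$, in which $C$ has index two, so one of them lies in $C\subset\Fe$. They are conjugate over $\Fe$, so they are then equal. Their sum is zero, a contradiction.
\end{proof}

\subsection{Part (3)}

By Lemma \ref{list}, it remains to show that every APN switching of a member of $\mathcal H$ is EA-equivalent to a member of $\mathcal H$. Fix $F_L\in\mathcal H$ and $u\ne0$, and let
\[
P=\{c\in\F:\Tr(cB_3)\in S(F_L,u)\}=\{c\in\F:F_{L+u\otimes c}\text{ is APN}\}.
\]
The pairs in \eqref{hyp} satisfy $B_{F_L}(a,b)=u$, so Lemma \ref{cube} applies to each $\omega\in S(F_L,u)$. Moreover $\Tr(c_1B_{F_L})=\Tr(c_1B_1+c'B_3)$ for some $c'\in C$. It follows that
\begin{equation}\label{SP}
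S(F_L,u)=S_0(F_L,u)+\{\Tr(cB_3):c\in P\},\qquad P\subset\widetilde C .
\end{equation}
For $c\in P$, the map $L+u\otimes c$ has rank at most two by Lemma \ref{three}. So $F_{L+u\otimes c}\in\mathcal H$.

We claim that $\dim P\le1$. This is clear if $L=0$. There are three other cases.

Case 1: $L=v\otimes v^{-3}$.

If $\dim P=2$, then $u^3\ne v^3$ and $v^{-3}\in P$. Applying \eqref{apn} to $(u+v)\otimes v^{-3}$ gives $(u+v)^3=v^3$. Then $u/v\in\mathbb F_4^*$ and $u^3=v^3$, a contradiction.

Case 2: $L$ has rank two and $u\in U$.

Here $P\subset\widetilde C=C$. Write $L=u\otimes c+v\otimes c'$. If $P=C$, then both $v\otimes c'$ and $(u+v)\otimes c'$ satisfy \eqref{apn}. So $v^{-3}=c'=(u+v)^{-3}$, contrary to Lemma \ref{list}.

Case 3: $L$ has rank two and $u\notin U$.

Here $P\subset C$ by Lemma \ref{three}. Suppose $0\ne c\in P$, and write $L=v\otimes c+v'\otimes c'$. The map $(u+v)\otimes c+v'\otimes c'$ has rank two and the same space $C$. By Lemma \ref{list}, applied to both maps, $(u+v)^3=w^3$ for some nonzero $w\in U$, and both $u+v$ and $w$ lie in $v'\Fe$. Cubing is injective on $\Fe$, so $u+v=w$ and $u\in U$, a contradiction. Thus $P=0$.

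By the claim and \eqref{SP}, Lemma \ref{reduce} applies to $F_L$. Hence, if $F_L+uf$ is APN, then $f$ has degree at most two. By \eqref{SP} and \eqref{trivial}, $F_L+uf$ is EA-equivalent to $F_{L+u\otimes c}$ for some $c\in P$, and this function belongs to $\mathcal H$. This proves Part (3) and finishes the proof of Theorem \ref{main}. \qed

\end{document}
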